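\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\underline{\smash{#1}}:}
\newtheorem{thm}{Theorem}

\begin{document}

\title{A Counterexample to Dehn's Lemma for Immersed Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Dehn's Lemma replaces a singular disk with simple boundary by an embedded one. Dehn's argument of 1910 broke down at triple points, and Papakyriakopoulos \cite{Papa} proved the lemma in 1957 using a tower of coverings. In 2017 Freedman and Scharlemann \cite{FS} used such a tower to argue for an extension to boundary curves that cross themselves. The aim of this note was to simplify their proof. That cannot be done, because \emph{the extension is false}, in both of the forms stated in \cite{FS}. Once again a triple point is responsible. We give an explicit counterexample with an elementary proof, and short proofs of two statements that survive. We know of no earlier counterexample or correction.

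We work throughout with smooth or PL objects. Let $M$ be a 3-manifold with a collar $\pa M\times[0,\ep]$; the choice does not matter, since collars are unique up to isotopy. Let $\de\colon S^1\looparrowright\pa M$ be a generic immersed loop. A \emph{displacement} of $\de$ is a simple closed curve $\de'=(\de,f)$, where $f\colon S^1\to(0,\ep)$. At a crossing of $\de$, the strand with the larger value of $f$ is said to be \emph{over}. The curve $\de'$ is \emph{unknotted} if it bounds an embedded disk in $\operatorname{int}M$. Given a point $\ast$ of $\de$ that is not a crossing, a \emph{based displacement} is defined in the same way, except that $f$ vanishes at $\ast$. A \emph{lollypop} for it is an embedded spanning disk that meets $\pa M$ only in $\ast$.

Theorem 1 of \cite{FS} asserts that every $\de$ that is null homotopic in $M$ has an unknotted displacement. Theorem 0 of \cite{FS} asserts that it has a based displacement with a lollypop.

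\begin{thm}
On the boundary of the orientable handlebody $W$ of genus $4$ there is a generic immersed loop $\ga$, with twenty crossings and null homotopic in $W$, no displacement of which is unknotted.
\end{thm}

Two weaker statements do hold for a loop $\de$ that is null homotopic in $M$. Neither is used in the counterexample.

\begin{enumerate}
\item If $\de$ bounds a properly immersed generic disk whose only singularities are double arcs, then for every $\ast$ some based displacement has a lollypop.
\vspace{0.5em}
\item Let $M$ be compact and orientable. Then $\de$ has a displacement such that any finitely many of its lifts to the universal cover bound disjoint embedded disks. If $\de$ is null homotopic in $\pa M$, as it must be when $\pa M$ is incompressible, then $\de$ has an unknotted displacement.
\end{enumerate}

\head{Regarding 1} Take the disk $D$ to be vertical in the collar. The double arcs pull back to disjoint chords of $D$, matched in pairs. Number the chords so that each comes after all those separating it from $\ast$. At both ends of each double arc, let the strand belonging to the later chord be over. Trim from $D$ the strip between $\de$ and $\de'$. The later chord of each pair now maps into the interior of the earlier one.

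Take the chords in reverse order, and shrink the disk by pushing its boundary across each in turn, keeping a neighborhood of $\ast$ fixed. While the boundary crosses a chord, either the partner chord is already gone, or the partner is untouched and its endpoints map outside the image of the chord being crossed. So the boundary moves by an isotopy in $M$. At the end the disk is embedded and meets $\pa M$ only in $\ast$. Isotopy extension carries it back to a lollypop for $\de'$.

\head{Regarding 2} Here we quote three results. A simple closed curve in the boundary of a 3-manifold that is null homotopic in the manifold bounds an embedded disk (Dehn's Lemma \cite{Papa}). A boundary component that is not $\pi_1$-injective is compressible (the loop theorem \cite{St}). A free product of free groups and closed orientable surface groups has a left-invariant total order \cite{BRW,CR}. The layering below is close in spirit to the stackings of Louder and Wilton \cite{LW}.

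Let $S$ be the component of $\pa M$ containing $\de$, and let $\Gamma$ be the image of $\pi_1S$ in $\pi_1M$. Compressing $S$ until it is incompressible exhibits $\Gamma$ as such a free product, so we may order it. Fix a lift $\tilde\de\colon[0,2\pi]\to\pa\widetilde M$ that does not start over a crossing. At a crossing $\de(s)=\de(t)$ we have $\tilde\de(s)=g\tilde\de(t)$ for a unique $g\in\Gamma$. Put $t$ over $s$ if $g>1$, or if $g=1$ and $t>s$. Then $h'\tilde\de$ passes over $h\tilde\de$ whenever $h'>h$ in $\Gamma$, and each lift passes over its own earlier parts. On a sphere, a finite diagram of this kind represents the unlink.

Any finitely many lifts lie in a compact subsurface $F\subset\pa\widetilde M$, which is planar because $\widetilde M$ is simply connected. By Dehn's Lemma and an innermost circle argument, the circles $\pa F\times\{\ep\}$ bound disjoint disks outside the open collar. These cap off $F\times\{\ep\}$ to disjoint spheres. Slide the displaced lifts up into a product neighborhood of the spheres. There they form an unlink, which proves the first claim.

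If $\de$ is null homotopic in $S$, make the same construction in the manifold $S\times[0,\ep]$. Its universal cover is the product of a plane or sphere with $[0,\ep]$. Rescale heights there so that the lifts indexed by $h<1$, $h=1$ and $h>1$ lie in the lower, middle and upper thirds. No crossing changes, so this is an ambient isotopy. The middle lift now bounds a disk in the middle third, missing all other lifts. Projecting, we see that a longitude of $\de'$ is null homotopic in the exterior of $\de'$. By Dehn's Lemma, $\de'$ is unknotted.

\medskip
We deduce Theorem 1 by doubling the following example, which refutes the based assertion of \cite{FS}.

\medskip\noindent
\textbf{Theorem 0.} \textit{On the boundary of the orientable handlebody $M$ of genus $2$ there is a generic immersed loop $\de$ with base point $\ast$, having ten crossings and null homotopic in $M$, with the following property. For every based displacement $\de'$, a small circle $m\subset\pa M$ around $\ast$ is not null homotopic in $M\setminus\de'$. In particular $\de'$ has no lollypop.}

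\begin{proof}
The last sentence follows from the one before it. Indeed, a regular neighborhood of a lollypop would be a ball meeting $\pa M$ in a disk around $\ast$, and the rest of its boundary would be a null homotopy of $m$ missing $\de'$.

We construct $\de$, lift it to a $\Zz^2$-cover, and show that every choice of crossings produces there a clasp, a chain of hitches, or the Borromean pattern. Fox 3-colorings \cite{Fox} detect all three. The idea of building a 3-manifold around a prescribed pattern of double curves goes back to Johansson \cite{Jo}.

\head{The loop} In the box $Q=[0,4]\times[-1,1]\times[-1,1]$ consider the five rectangles
\[
X_1=\{x=1\},\quad X_2=\{x=2\},\quad X_3=\{x=3\},\quad Y=\{y=0\},\quad Z=\{z=0\}.
\]
Their boundaries cross at fourteen points of $\pa Q$, namely $(0,0,0)$, $(4,0,0)$, and $(i,\pm1,0)$, $(i,0,\pm1)$ for $i=1,2,3$. We attach two 1-handles along small squares centered at four of these points. Each handle is a copy of $[0,1]\times[-1,1]^2$ and contains two bands, $[0,1]\times[-1,1]\times\{0\}$ and $[0,1]\times\{0\}\times[-1,1]$. At each foot the two bands are glued to the two rectangles that cross there:
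\begin{itemize}
\item $h_1$ runs from $(1,1,0)$ to $(3,0,1)$, and its bands run from $Z$ to $Y$ and from $X_1$ to $X_3$;
\item $h_2$ runs from $(2,1,0)$ to $(3,1,0)$, and its bands run from $Z$ to $X_3$ and from $X_2$ to $Z$.
\end{itemize}
Reflecting a foot in one of its axes preserves these matchings, so both handles can be attached orientably. Fix such a choice and round the corners. The result is an orientable handlebody $M$ of genus 2.

The four bands join the five rectangles in the pattern of a tree, with edges $ZY$, $ZX_2$, $ZX_3$ and $X_3X_1$. Together they therefore form a properly immersed disk $D$. Let $\de$ be its boundary, and let $\ast=(\frac12,-1,0)$. Then $\de$ is null homotopic in $M$, and its crossings are the ten points not covered by the feet.

\head{The cover} Let $\widehat M$ be the $\Zz^2$-cover made of boxes $Q_v$, $v\in\Zz^2$, in which the lifts of $h_1$ run from $Q_v$ to $Q_{v+(1,0)}$ and those of $h_2$ run from $Q_v$ to $Q_{v+(0,1)}$. Let $D_v$ be the lift of $D$ whose rectangle $Z$ lies in $Q_v$, and put $\de_v=\pa D_v$. Following the bands, we find that the rectangle $R$ of $D_v$ lies in $Q_{v+\ell(R)}$, where
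\[
\ell(Z)=(0,0),\quad \ell(Y)=(1,0),\quad \ell(X_3)=(0,1),\quad \ell(X_2)=(0,-1),\quad \ell(X_1)=(-1,1).
\]
At each crossing we call one strand \emph{capital} and the other \emph{small}, as in the table below. If they lie in the rectangles $R$ and $r$ respectively, then the small strand of $\de_v$ crosses the capital strand of $\de_{v+g}$, where $g=\ell(r)-\ell(R)$.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{crossing}&\text{capital strand}&\text{small strand}&g\\ \hline
A&(1,-1,0)&Z&X_1&g_A=(-1,1)\\
A&(3,0,-1)&Y&X_3&g_A=(-1,1)\\ \hline
B&(2,-1,0)&Z&X_2&g_B=(0,-1)\\
B&(3,-1,0)&X_3&Z&g_B=(0,-1)\\ \hline
C&(0,0,0),\ (4,0,0)&Z&Y&g_C=(1,0)\\ \hline
\text{none}&(1,0,\pm1)&Y&X_1&(-2,1)\\
\text{none}&(2,0,\pm1)&Y&X_2&(-1,-1)
\end{array}
\]
The five vectors in the last column are pairwise linearly independent, and $g_A+g_B+g_C=0$. The independence gives our first fact.

\begin{enumerate}
\item[(I)] Each $\de_v$ is simple. For $P\in\{A,B,C\}$, the curves $\de_v$ and $\de_{v+g_P}$ cross exactly twice. Both crossings have type $P$, with the small strand on $\de_v$. If $|k|\ge2$, then $\de_v$ and $\de_{v+kg_P}$ are disjoint.
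\end{enumerate}

Now traverse $\de$ from $\ast$ in the direction of increasing $x$. Record a capital strand by $A$, $B$ or $C$, a small strand by $a$, $b$ or $c$, and a strand at an untyped crossing by a dot. We go along the edge $y=-1$ of $Z$, pass $(4,0,0)$, and return along the edge $y=1$. On that edge we make three detours: around $X_2$, around $X_3$ (with $X_1$ attached), and around $Y$. Finally we pass $(0,0,0)$. The record is
\[
A\ B\ b\ C\ (\,\cdot\ b\ \cdot\,)\ (\,\cdot\ a\,\cdot\,B\ a)\ (c\ A\,\cdot\,\cdot\ c\,\cdot\,\cdot\,)\ C .
\]
A detour may be reversed, depending on how the handles were attached. This is harmless, since each detour is a palindrome once the dots are erased. In every case we get the word in Figure 1.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0)--(13,0);
\node[left] at (0,0) {$\ast$};
\node[right] at (13,0) {$\ast$};
\foreach \i/\t in {1/A,2/B,3/b,4/C,5/b,6/a,7/B,8/a,9/c,10/A,11/c,12/C}
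 {\fill (\i,0) circle (2pt); \node[anchor=base] at (\i,-0.6) {$\t$};}
\draw (1,0) arc (180:0:4.5 and 2.4);
\draw (2,0) arc (180:0:2.5 and 1.4);
\draw (4,0) arc (180:0:4 and 2);
\draw[dashed] (3,0) arc (180:0:1 and 0.6);
\draw[dashed] (6,0) arc (180:0:1 and 0.6);
\draw[dashed] (9,0) arc (180:0:1 and 0.6);
\end{tikzpicture}
\caption{The loop $\de$, cut at $\ast$, reads $A\,B\,b\,C\,b\,a\,B\,a\,c\,A\,c\,C$.}
\end{figure}

From this word we read off two more facts.
\begin{enumerate}
\item[(II)] The letters of a single type are nested: $AaaA$, \ $BbbB$, \ $CccC$.
\item[(III)] The following pairs of letters alternate: $bCbC$, \ $BaBa$, \ $AcAc$.
\end{enumerate}

\head{Colorings} Fix any based displacement $\de'$. Let $L$ be the union of some of its lifts $\de'_v$, possibly infinitely many. Cut each component of $L$ at its base point and wherever it passes under a component of $L$, and call the pieces \emph{arcs}. Each component then has a first and a last arc. A \emph{coloring} assigns an element of $\Zz/3$ to each arc so that at every crossing of $L$
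\[
x+x'=2y,
\]
where $y$ is the color of the over arc and $x,x'$ are the colors of the two under arcs. No condition is imposed at the base points. These are the colorings of a virtual tangle, whose two ends are known to be able to receive different colors \cite{SW,NNSW}.

\head{Observation} \textit{If some coloring of some $L$ gives different colors to the first and last arcs of a component, then $m$ is not null homotopic in $M\setminus\de'$.}

To see this, hang a vertical curtain from $L$ down to $\pa\widehat M$. The curtain pinches to a point at each base point. It crosses itself in one vertical segment for each crossing, running from $\pa\widehat M$ up to the under strand. Label the part of the curtain below an arc of color $x$ with the reflection $r_x(s)=2x-s$ of $\Zz/3$. To a generic loop in $\widehat M\setminus L$ assign the product of the labels it passes through. A generic homotopy changes this word only by the relations $r_x^2=1$ and, at the vertical segments, $r_{x'}=r_yr_xr_y$. The latter is the coloring condition. So we have a homomorphism from $\pi_1(\widehat M\setminus L)$ to the symmetric group $S_3$.

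The lift of $m$ around the base point of the given component meets the curtain twice, once below the first arc and once below the last. Its image is a product of two distinct reflections, and so is nontrivial. A null homotopy of $m$ in $M\setminus\de'$ would lift to a null homotopy of this loop in $\widehat M\setminus L$. This proves the Observation.

\medskip
It remains to find such a coloring. At least one of the following three cases occurs.

\head{Case 1, a clasp} \textit{For some type $P$, the capital strand is over at exactly one of the two crossings.}

Take $L=\de'_0\cup\de'_{g_P}$. By (I), each component passes over once and under once, so each has two arcs. Give color $0$ to the arc of $\de'_0$ that passes over, color $1$ to the arc of $\de'_{g_P}$ that passes over, and color $2$ to the other two arcs. The conditions read $0+2=2\cdot1$ and $1+2=2\cdot0$, and both hold. The two arcs of $\de'_0$ have different colors.

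\head{Case 2, a chain of hitches} \textit{For some type $P$, the capital strand is over at both crossings.}

Take $L=\bigcup_{n\in\Zz}\de'_{ng_P}$. By (I) and (II), each component passes over, under, under, over, in that order. So the $n$th component has three arcs, with colors $x_n,y_n,z_n$, say. It passes once under the first arc and once under the last arc of component $n+1$, in an order that does not depend on $n$. Depending on that order, the conditions are
\[
\begin{cases}x_n+y_n=2x_{n+1}\\ y_n+z_n=2z_{n+1}\end{cases}
\qquad\text{or}\qquad
\begin{cases}x_n+y_n=2z_{n+1}\\ y_n+z_n=2x_{n+1}.\end{cases}
\]
Modulo 3, the first system is solved by $(x_n,y_n,z_n)=(0,0,(-1)^n)$ and the second by $(0,2,1)$. In both, $x_n\ne z_n$.

\head{Case 3, the Borromean pattern} \textit{The small strand is over at all six crossings of types $A$, $B$ and $C$.}

Take $L=L_1\cup L_2\cup L_3$, where $L_1=\de'_0$, $L_2=\de'_{g_B}$ and $L_3=\de'_{g_B+g_A}$. (The corresponding lifts of $D$ meet at the triple point $(3,0,0)$ of $Q_0$.) Since $g_B+g_A+g_C=0$, fact (I) lists all crossings of $L$. The two $b$'s of $L_1$ pass over the $B$'s of $L_2$, the $a$'s of $L_2$ pass over the $A$'s of $L_3$, and the $c$'s of $L_3$ pass over the $C$'s of $L_1$. By (III), overcrossings and undercrossings alternate along each component.

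There are nine arcs and six linear conditions, so the colorings form a vector space of dimension at least $3$. Choose a nonconstant coloring. Suppose that on every $L_i$ the first and last arcs have the same color $x_i$, and let $y_i$ be the color of the middle arc. By alternation, one overcrossing of $L_i$ has color $x_i$ and the other has color $y_i$. The two undercrossings of $L_{i+1}$, with indices modulo 3, therefore give
\[
2x_i=x_{i+1}+y_{i+1}=2y_i .
\]
Hence $x_i=y_i$ for all $i$, and then $x_i=x_{i+1}$. The coloring is constant, a contradiction. So on some $L_i$ the first and last colors differ.

\medskip
In each case the Observation applies, and Theorem 0 is proved.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Keep $M$, $\de$ and $\ast$ as above. Let $d\subset\pa M$ be the small disk bounded by $m$, which meets $\de$ in one arc. Extend the collar slightly and remove the half-ball $H=d\times[0,2\ep]$. Let $M^\circ$ be the closure of what remains, and let $E=M^\circ\cap H$, a disk with boundary $m$. Let $W$ be the double of $M^\circ$ along $E$, with the doubled collar, and let $\ga$ be the double of the arc $\de\cap M^\circ$. Then $W$ is an orientable handlebody of genus 4 and $\ga$ has twenty crossings. Each half of $\ga$ is homotopic into $E$, with its endpoints fixed, so $\ga$ is null homotopic in $W$.

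Suppose that a displacement $\ga'$ bounds an embedded disk $\Delta\subset\operatorname{int}W$, which we take transverse to $E$. Since $\ga'$ crosses $E$ at just two points, $\Delta\cap E$ consists of one arc $\tau$ and some circles. Let $\Sigma$ be the boundary sphere of a thin regular neighborhood of $\Delta$. It misses $\ga'$ and meets $E$ in circles that are disjoint from $\tau$. At least one of these circles encloses $\tau$ in $E$.

Among the circles enclosing $\tau$, choose one, $\sigma$, that is innermost on $\Sigma$, and let $\Sigma_0\subset\Sigma$ be its innermost disk. Every circle of $\operatorname{int}\Sigma_0\cap E$ bounds a disk in $E\setminus\tau$. Take those circles that are outermost in $\Sigma_0$, and replace the subdisks of $\Sigma_0$ that they bound by these disks in $E\setminus\tau$. The result is a singular disk bounded by $\sigma$ that misses $\ga'$ and lies in one copy of $M^\circ$. Since $\sigma$ is parallel to $m$ in $E\setminus\tau$, the circle $m$ is null homotopic in $M^\circ\setminus\ga'$ for that copy.

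Now glue $H$ back to this copy, and extend the arc $\ga'\cap M^\circ$ through $H$ by letting its height fall to zero at $\ast$. We obtain a based displacement $\de'$ of $\de$ with $m$ null homotopic in $M\setminus\de'$. This contradicts Theorem 0.
\end{proof}

\head{Note} The dissection in \cite{FS} treats a single disk that has only double arcs, and statement 1 above confirms the conclusion in that case. The step we cannot justify is the induction down the tower. There a list of embedded disks is projected down one level, each disk is dissected separately, and the resulting isotopies are composed. But disks in the list share boundary arcs. After projection these arcs acquire new crossings, and nothing forces the separate dissections to resolve them compatibly. One isotopy then need not end where the next begins. In our example the incompatibility is unavoidable. To escape Cases 1 and 2, the small strand must be over at both ends of each of the three double arcs $A$, $B$ and $C$. These three forced choices are cyclic at the triple point where the arcs meet.

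\end{document}
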